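\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathcal{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Kp}{\mathcal{K}_+}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}

\title{Federer's curvature measures and valuations on sets with positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1959, Federer asked whether the curvature measures of sets with positive reach can be characterized in the manner of Hadwiger's theorem. We answer this question using only properties that he established. Every rigid motion invariant valuation on compact sets with positive reach that is continuous under Hausdorff convergence with reach bounded from below is a linear combination of the intrinsic volumes, and the local version of this statement characterizes the curvature measures. Both results hold already for functionals on smooth domains that are continuous under deformations with bounded curvature. Without any invariance, such a valuation is determined by its values on convex bodies.
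\end{abstract}

\section{Introduction}

Sets with positive reach were introduced by Federer \cite{Fe} as a common setting for the curvature theories of convex bodies and of smooth submanifolds. The reach of a compact set $A\subset\R^n$ is the supremum of all $r$ such that every point $x$ at distance $\delta_A(x)<r$ from $A$ has a unique nearest point $p_A(x)\in A$. For $0<r<\reach(A)$ and Borel sets $\beta\subset\R^n$, the Steiner formula
\[
\vol_n\{x:\delta_A(x)\le r,\ p_A(x)\in\beta\}=\sum_{k=0}^n\omega_{n-k}\,r^{n-k}\,C_k(A)[\beta]
\]
defines the \emph{curvature measures} $C_0(A),\dots,C_n(A)$. Here $\omega_j$ is the volume of the unit ball in $\R^j$. The total masses $V_k(A)=C_k(A)[\R^n]$ are the \emph{intrinsic volumes}. We refer to the monograph by Rataj and Z\"ahle \cite{RZ} for background.

Throughout, $n\ge2$. Let $\PR$ be the family of compact subsets of $\R^n$ with positive reach, and $\M(\R^n)$ the space of signed Radon measures with the weak* topology. The empty set belongs to $\PR$, and all functionals are assumed to vanish on it. We call a map $\Psi$ from $\PR$ to $\R$ or to $\M(\R^n)$
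\begin{itemize}
\item a \emph{valuation} if $\Psi(A\cup B)+\Psi(A\cap B)=\Psi(A)+\Psi(B)$ whenever all four sets belong to its domain;
\item \emph{continuous} if $\Psi(A_j)\to\Psi(A)$ whenever $A_j\to A$ in the Hausdorff metric and $\inf_j\reach(A_j)>0$.
\end{itemize}
A measure-valued map is called
\begin{itemize}
\item \emph{locally determined} if $\Psi(A)$ and $\Psi(B)$ agree on every open set $U$ with $A\cap U=B\cap U$;
\item \emph{rigid motion equivariant} if $\Psi(gA)[g\beta]=\Psi(A)[\beta]$ for all orientation preserving isometries $g$ and bounded Borel sets $\beta$.
\end{itemize}
The curvature measures have all four properties, see in particular \cite[Theorems 5.9 and 5.16]{Fe}. On convex bodies, Hadwiger \cite{Ha} had shown that the intrinsic volumes span the continuous, rigid motion invariant valuations. Federer recalled this theorem in \cite[Remark 5.17]{Fe} and asked whether there is a similar characterization for sets with positive reach.

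The known answers change the class of sets. On the smaller class of convex bodies, Schneider \cite{Sc78} characterized the curvature measures under a positivity assumption, which Schuhmacher and Wannerer \cite{SW} recently removed. Z\"ahle \cite{Za}, see also \cite{RZ}, obtained characterizations for functionals that are defined on unions of sets with positive reach and are continuous with respect to flat convergence of normal cycles. These hypotheses allow an approximation by non-convex polyhedra. This approximation is not available within $\PR$, since a limit of polyhedra with reach bounded from below is a disjoint union of convex bodies. To our knowledge, the question has remained open for Federer's class of sets and his notion of continuity. We answer both its global and its local form.

\begin{theorem}\label{thm:global}
Let $\mu:\PR\to\R$ be a continuous, rigid motion invariant valuation. Then there are $c_0,\dots,c_n\in\R$ such that $\mu=\sum_{k=0}^nc_kV_k$.
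\end{theorem}

The local statement needs neither positivity nor the valuation property.

\begin{theorem}\label{thm:local}
Let $\Psi:\PR\to\M(\R^n)$ be continuous, locally determined and rigid motion equivariant. Then there are $c_0,\dots,c_n\in\R$ such that $\Psi=\sum_{k=0}^nc_kC_k$.
\end{theorem}

We prove these results under weaker assumptions, which do not involve any singular sets. Let $\Dom\subset\PR$ be the family of compact $n$-dimensional $C^\infty$-submanifolds with boundary, including $\emptyset$. We call its elements \emph{smooth domains}.

\begin{definition}
A sequence of smooth maps converges \emph{tamely} to a smooth map if it converges locally uniformly and its second derivatives are locally uniformly bounded. A sequence $D_j$ converges tamely to $D$ in $\Dom$ if $D_j=G_j(D)$ for large $j$, where the $G_j$ are diffeomorphisms of $\R^n$ converging tamely to the identity. A functional is \emph{tamely continuous} if it is continuous along such sequences.
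\end{definition}

\begin{theorem}\label{thm:smooth}
Theorems \ref{thm:global} and \ref{thm:local} remain true if $\PR$ is replaced by $\Dom$ and continuity by tame continuity.
\end{theorem}

Tame convergence cannot be replaced by $C^2$-convergence here, as the integral of the squared mean curvature shows. The passage from convex to non-convex sets rests on the following result, which requires no invariance. Let $\Kp\subset\Dom$ be the family of smooth convex bodies with positive principal curvatures.

\begin{theorem}\label{thm:unique}
A tamely continuous valuation $\mu:\Dom\to\R$ that vanishes on $\Kp$ vanishes identically. The same holds for continuous valuations on $\PR$.
\end{theorem}

For valuations that are continuous with respect to normal cycles, a uniqueness statement of this kind appears in the work of Alesker \cite{Al06}. Theorem \ref{thm:unique} makes classification results for convex bodies applicable to $\PR$. For example, Alesker \cite{Al00} showed that the continuous, translation and $G$-invariant valuations on convex bodies form a finite dimensional space if the compact group $G\subset\SO(n)$ is transitive on the unit sphere. By Theorem \ref{thm:unique}, this is also true on $\PR$.

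Our treatment of convex bodies follows the method by which Knoerr \cite{Kn24} classified Monge-Amp\`ere operators on convex functions, and which he applies to area measures in \cite{Kn26}. One polarizes a homogeneous functional, as Goodey and Weil did in \cite{GW}, and evaluates it on exponentials. The result is a polynomial that is quadratic in each frequency and vanishes when the frequencies are linearly dependent. Such a polynomial is determined by a function on a Grassmannian.

In \cite{Kn24}, the homogeneous decomposition and the vanishing property are derived from results that rely on polytopes, such as McMullen's theorem \cite{Mc}. We obtain both from rapidly oscillating functions with bounded second derivatives. Oscillations of this type are a standard test for weak continuity in the calculus of variations, compare \cite{BCO,Mu}. Combined with an average over affine shears, they also lead to Theorem \ref{thm:unique}. Hadwiger's theorem is not used.

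\subsection{Plan of the article}
Section \ref{sec:prelim} contains approximation results and a form of locality shared by valuations and locally determined maps. In Section \ref{sec:convex} we establish a homogeneous decomposition on $\Kp$ and classify the rotation invariant components using their Fourier-Laplace transforms. Theorem \ref{thm:unique} is proved in Section \ref{sec:restriction}. The characterization theorems are deduced in Section \ref{sec:char}.

\section{Preliminaries and notation}\label{sec:prelim}
We set $d=n-1$ and denote the unit sphere in $\R^n$ by $S$. Note that tame convergence implies locally uniform convergence of the first derivatives.

\subsection{Sets with positive reach and smooth domains}
\begin{lemma}\label{lem:dense}
The restriction to $\Dom$ of a continuous functional on $\PR$ is tamely continuous and determines the functional.
\end{lemma}
\begin{proof}
Let $G_j\to\mathrm{id}$ tamely and $D\in\Dom$. On a large ball, the maps $G_j$ are eventually uniformly bi-Lipschitz with uniformly Lipschitz derivatives. By \cite[Theorem 4.19]{Fe}, $\reach(G_j(D))$ is bounded from below in terms of these constants and $\reach(D)$. This shows the first claim.

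Let $A\in\PR$ and $0<r<\reach(A)$. The set $A_r=\{\delta_A\le r\}$ has reach at least $\reach(A)-r$ by \cite[Corollary 4.9]{Fe}, so the value at $A$ is determined by the values at the sets $A_r$. Fix $r$. Near $\partial A_r$, the gradient of $\delta_A$ is Lipschitz and has length one \cite[Theorem 4.8]{Fe}. If $u_j\to\delta_A$ are mollifications, then $D_j=\{u_j\le r\}$ is therefore a smooth domain for large $j$, and $D_j\to A_r$. By Taylor's formula, the outer unit normal $\nu_j$ satisfies
\[
\langle\nu_j(a),b-a\rangle\le C|b-a|^2\quad\text{for }a\in\partial D_j,\ b\in D_j,
\]
with $C$ independent of $j$. Hence $\reach(D_j)\ge1/(2C)$ by \cite[Theorem 4.18]{Fe}, and the value at $A_r$ is the limit of the values at $D_j$.
\end{proof}

\subsection{Disjointly additive functionals}
The following notion is a geometric version of a locality condition for functionals on function spaces, compare \cite{BDLR}.

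\begin{definition}
A map $\mu:\Dom\to\R$ is \emph{disjointly additive} if
\begin{equation}\label{eq:disjoint}
\mu(D_{00})-\mu(D_{10})-\mu(D_{01})+\mu(D_{11})=0
\end{equation}
whenever there are disjoint compact sets $Z_1,Z_2$ such that $D_{0j}\setminus Z_1=D_{1j}\setminus Z_1$ and $D_{i0}\setminus Z_2=D_{i1}\setminus Z_2$ for $i,j\in\{0,1\}$.
\end{definition}

In other words, if a domain is modified within a compact set $Z$, then the change of $\mu$ depends only on the old and the new domain in a neighborhood of $Z$.

\begin{lemma}\label{lem:disjoint}
Every valuation $\mu:\Dom\to\R$ is disjointly additive. So is $D\mapsto\int\phi\,d\Psi(D)$ for every locally determined $\Psi:\Dom\to\M(\R^n)$ and $\phi\in C_c(\R^n)$.
\end{lemma}
\begin{proof}
The alternating sum of the measures $\Psi(D_{ij})$ vanishes outside $Z_1$ and outside $Z_2$. This shows the second claim.

For the first claim, choose disjoint open neighborhoods $U_1,U_2$ of $Z_1,Z_2$. Write $D_{00}=\{\rho\le0\}$, where $0$ is a regular value of $\rho$. Let $\chi\in C_c^\infty(U_1)$ be non-negative and positive on $Z_1$, and let $t$ be a large regular value of $\rho/\chi$ on $\{\chi>0\}$. Then $D_{20}=\{\rho\le t\chi\}$ is a smooth domain. It contains $D_{00}$ and $D_{10}$, and agrees with $D_{00}$ outside $\supp\chi$. Construct $D_{02}$ in the same way using $U_2$.

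For $i,j\in\{0,1,2\}$, let $D_{ij}$ be the smooth domain that agrees with $D_{i0}$ on $U_1$, with $D_{0j}$ on $U_2$, and with $D_{00}$ elsewhere. This is consistent with the given domains. For $i,j\in\{0,1\}$ we have $D_{i2}\cap D_{2j}=D_{ij}$ and $D_{i2}\cup D_{2j}=D_{22}$. Thus $\mu(D_{ij})=\mu(D_{i2})+\mu(D_{2j})-\mu(D_{22})$, which implies \eqref{eq:disjoint}.
\end{proof}

\subsection{Ridge functions}
A \emph{ridge function} with direction $\xi\in\R^d$ is a function $x\mapsto g(\langle\xi,x\rangle)$ on $\R^d$ with $g\in C^\infty(\R)$. Every polynomial is a finite sum of ridge functions, since powers of linear forms span the polynomials.

Let $J\subset(0,1)$ be an open interval, and let $\kappa$ be a smooth $1$-periodic function with mean $1$ and support in $\Z+J$. For $g\in C^\infty(\R)$, define $g_N$ by
\begin{equation}\label{eq:osc}
g_N''(t)=\kappa(Nt)\,g''(t),
\end{equation}
with the same value and derivative as $g$ at a fixed point. Then $g_N''$ is locally uniformly bounded and converges weakly to $g''$ as $N\to\infty$. Hence $g_N\to g$ tamely.

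\begin{lemma}\label{lem:ridge}
Let $f_1,\dots,f_m$ be ridge functions with linearly dependent directions. There are smooth functions $f_{i,N}$, converging tamely to $f_i$, such that for every $N$ each point of $\R^d$ has a neighborhood on which one of $f_{1,N},\dots,f_{m,N}$ is affine.
\end{lemma}
\begin{proof}
After reordering and rescaling, $f_i=g_i(\langle\xi_i,\cdot\rangle)$ with $\xi_1+\dots+\xi_r=0$ for some $1\le r\le m$. Apply \eqref{eq:osc} to each $g_i$ with $J=(0,1/m)$. If none of the resulting functions is affine near $x$, then $N\langle\xi_i,x\rangle\in\Z+J$ for all $i$. Summing over $i\le r$ gives $0\in\Z+(0,1)$, which is impossible.
\end{proof}

\section{Translation invariant functionals on smooth convex bodies}\label{sec:convex}
\subsection{Support functions}
Let $\Hp\subset C^\infty(S)$ be the set of support functions of bodies in $\Kp$, and write $K_h$ for the body with support function $h$. We use the following facts from \cite[Section 2.5]{Sc14}. A function $h$ belongs to $\Hp$ if and only if $\nabla^2h+h\,\mathrm{Id}$ is positive definite, and the eigenvalues of this operator are the radii of curvature. In particular, $\Hp$ is a convex cone that is open in the $C^2$-norm. The inverse of the Gauss map is the diffeomorphism $x_h:S\to\partial K_h$ given by $x_h(u)=\nabla h(u)+h(u)u$. Translating $K_h$ corresponds to adding a linear function to $h$.

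We treat two situations at the same time.
\begin{itemize}
\item[(A)] $\mu:\Dom\to\R$ is tamely continuous, disjointly additive and translation invariant. We set $\sigma=1$, $F(h)=\mu(K_h)$ and $E(h;c)=F(h+c)-F(h)$.
\item[(B)] $\Psi:\Dom\to\M(\R^n)$ is tamely continuous, locally determined and translation equivariant, and $\Psi(D)$ is supported on $\partial D$. We set $\sigma=0$ and $E(h;c)=\int c\circ x_h^{-1}\,d\Psi(K_h)$.
\end{itemize}
In both cases, $E(h;c)$ is defined for $c\in C^\infty(S)$ and $h,\,h+\sigma c\in\Hp$, and
\begin{equation}\label{eq:cocycle}
E(h;c+c')=E(h;c)+E(h+\sigma c;c').
\end{equation}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item Let $h_j\to h$ tamely in $\Hp$, with radii of curvature bounded from below by a positive constant. In case (A), $F(h_j)\to F(h)$. In case (B), $E(h_j;c_j)\to E(h;c)$ whenever $c_j\to c$ uniformly.
\item If $h'-h$ agrees with a linear function on a neighborhood of $\supp c$, then $E(h';c)=E(h;c)$ whenever both sides are defined.
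\end{enumerate}
\end{lemma}
\begin{proof}
1. We may assume that $0$ is an interior point of $K_h$. The radial functions $\rho_j$ of $K_{h_j}$ converge uniformly to the radial function $\rho$ of $K_h$. Their gradients are bounded by convexity, and their second derivatives are bounded because the principal curvatures are. Let $\chi\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ near $\partial K_h$. The maps
\[
G_j(x)=x+\chi(x)\Big(\frac{\rho_j}{\rho}\Big(\frac{x}{|x|}\Big)-1\Big)x
\]
converge tamely to the identity. For large $j$ they are diffeomorphisms with $G_j(K_h)=K_{h_j}$. This settles case (A).

In case (B), extend $c_j\circ x_{h_j}^{-1}$ to be constant along rays and multiply it by $\chi$. These functions converge uniformly, since $\rho_j\to\rho$ in $C^1$. The measures $\Psi(K_{h_j})$ converge weakly* and have bounded total variation by the uniform boundedness principle. Hence the integrals converge.

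2. After a translation, $h'=h+a$ with $\supp a\cap\supp c=\emptyset$. In case (B), the two bodies and their Gauss maps agree near $x_h(\supp c)$, so the claim follows because $\Psi$ is locally determined.

In case (A), set $h_{s,t}=h+sa+tc\in\Hp$ for $s,t\in[0,1]$, and
\[
Z_1=\bigcup_{s\in[0,1]}x_{h_{s,0}}(\supp a),\qquad Z_2=\bigcup_{t\in[0,1]}x_{h_{0,t}}(\supp c).
\]
The injective map $x_{h_{s,t}}$ agrees with $x_{h_{s,0}}$ on $\supp a$ and with $x_{h_{0,t}}$ on $\supp c$. Hence the compact sets $Z_1$ and $Z_2$ are disjoint. The set $\partial K_{h_{s,t}}\setminus Z_1$ does not depend on $s$, and by continuity neither does $K_{h_{s,t}}\setminus Z_1$. Similarly, $K_{h_{s,t}}\setminus Z_2$ does not depend on $t$. Now apply \eqref{eq:disjoint}.
\end{proof}

\subsection{Homogeneous decomposition and polarization}
On the hemisphere $\{u_n>0\}$ we use the \emph{affine chart}: a function is extended to be positively homogeneous of degree one and then restricted to $\R^d\times\{1\}\cong\R^d$. Under this identification, linear functions on the hemisphere are the affine functions on $\R^d$. Other hemispheres are treated in the same way. We write $\Delta_aE(h;c)=E(h+a;c)-E(h;c)$.

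\begin{proposition}\label{prop:differences}
If the parallelepiped $\{h+\sigma t_0c+\sum_{i=1}^nt_ia_i:t\in[0,1]^{n+1}\}$ is contained in $\Hp$, then
\[
\Delta_{a_1}\cdots\Delta_{a_n}E(h;c)=0.
\]
\end{proposition}
\begin{proof}
Call such a difference \emph{admissible}. The parallelepiped is compact, so the radii of curvature have a positive lower bound on a $C^2$-neighborhood of it.

We will repeatedly \emph{subdivide} an admissible difference. Suppose that one of the increments $c,a_1,\dots,a_n$ is a finite sum $b_1+\dots+b_r$. Write it as $M$ repetitions of the steps $b_1/M,\dots,b_r/M$ and telescope, using \eqref{eq:cocycle} in the case of $c$. The difference becomes a sum of differences in which this increment is one of the $b_k/M$. Their parallelepipeds lie within $C^2$-distance $O(1/M)$ of the original one, so they are admissible for large $M$.

Assume first that every point of $\supp c$ has a neighborhood on which some $a_i$ is linear. Subdividing $c$ by a partition of unity, we may assume that a single $a_i$ is linear near $\supp c$. The difference then vanishes by Lemma \ref{lem:E}.2.

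For the general case, we make the following reductions.
\begin{itemize}
\item Subdividing $c$, we may assume that $\supp c$ lies in an open hemisphere. Choose $\theta\in C_c^\infty(\R^d)$ equal to $1$ near $\supp c$ in the corresponding chart.
\item Subdivide each $a_i$ into steps $a_i/M$. For large $M$, the differences remain admissible when $a_i/M$ is replaced by $\theta a_i/M$, and their values do not change by Lemma \ref{lem:E}.2. Thus we may assume $a_i=\theta f_i$ with $f_i\in C^\infty(\R^d)$.
\item By $C^2$-approximation and Lemma \ref{lem:E}.1, we may assume that the $f_i$ are polynomials. After another subdivision, they are ridge functions.
\end{itemize}
Since $n>d$, the directions of $f_1,\dots,f_n$ are linearly dependent. Take $f_{i,N}$ from Lemma \ref{lem:ridge} and subdivide once more into steps $\theta f_i/M$. The functions $\theta f_{i,N}$ are bounded in $C^2$. For large fixed $M$, the differences with $\theta f_{i,N}/M$ in place of $\theta f_i/M$ are therefore admissible, with radii of curvature bounded from below uniformly in $N$. They vanish by the first case. Letting $N\to\infty$, the claim follows from Lemma \ref{lem:E}.1.
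\end{proof}

\begin{definition}
A \emph{Goodey-Weil form of degree $m$} is a real multilinear form $B(c;a_1,\dots,a_m)$ on $C^\infty(S)$ that is symmetric in $a_1,\dots,a_m$ and has the following properties.
\begin{itemize}
\item[(G1)] $B$ is continuous under simultaneous tame convergence of its arguments.
\item[(G2)] $B(c;a_1,\dots,a_m)=0$ if some $a_i$ is linear on a neighborhood of $\supp c$.
\item[(G3)] $B$ is symmetric in all $m+1$ arguments, or (G1) holds even if the argument $c$ only converges uniformly.
\end{itemize}
\end{definition}

\begin{corollary}\label{cor:decomp}
There are Goodey-Weil forms $B_m$ of degree $m$, $0\le m\le d$, such that for $h\in\Hp$
\begin{align*}
F(h)&=\mathrm{const}+\sum_{m=0}^dB_m(h;h,\dots,h)&&\text{in case (A)},\\
E(h;c)&=\sum_{m=0}^dB_m(c;h,\dots,h)&&\text{in case (B)}.
\end{align*}
If $\mu$ is $\SO(n)$-invariant, or $\Psi$ is $\SO(n)$-equivariant, then the $B_m$ are $\SO(n)$-invariant.
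\end{corollary}
\begin{proof}
Consider case (A). By Proposition \ref{prop:differences}, all differences of $F$ of order $n+1$ with increments in $\Hp$ vanish. Hence
\[
F_n(a_1,\dots,a_n)=\frac1{n!}\Delta_{a_1}\cdots\Delta_{a_n}F(h)
\]
does not depend on $h$, and is symmetric and additive in each $a_i\in\Hp$. It extends to a multiadditive map on $\Hp-\Hp=C^\infty(S)$. Take $h=1$ and write $a_i=(a_i+R)-R$ with a large constant $R$. Lemma \ref{lem:E}.1 then shows that $F_n$ is tamely continuous, and thus multilinear.

The differences of order $n$ of $F(h)-F_n(h,\dots,h)$ vanish. Repeating the argument, we obtain $F(h)=\sum_{k=0}^nF_k(h,\dots,h)$ with symmetric, tamely continuous $k$-linear forms $F_k$. Set $B_m=F_{m+1}$.

If $a$ is linear near $\supp c$, then $E(h+sa;tc)=E(h;tc)$ for small $s,t$. Taking the mixed derivative at $s=t=0$ gives
\[
\sum_{k=2}^nk(k-1)F_k(c,a,h,\dots,h)=0\quad\text{for all }h\in\Hp.
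\]
Separating the degrees and polarizing, we obtain (G2).

In case (B), the same argument applies to $h\mapsto E(h;c)$, whose differences of order $n$ vanish. The resulting forms are linear in $c$ and satisfy the second alternative in (G3) by Lemma \ref{lem:E}.1. In both cases the forms are the polarizations of the homogeneous components, so they inherit the invariance.
\end{proof}

\subsection{Fourier-Laplace transform and rotation invariant forms}
Let $B$ be an $\SO(n)$-invariant Goodey-Weil form of degree $m\le d$. We extend it multilinearly to complex-valued functions.

\begin{lemma}\label{lem:symbol}
There is a polynomial $Q(x;z_1,\dots,z_m)$ in $z_1,\dots,z_m\in\mathbb{C}^d$, with real coefficients depending smoothly on $x\in\R^d$, such that in the affine chart
\begin{equation}\label{eq:symbol}
B\big(c;\theta e^{\langle z_1,\cdot\rangle},\dots,\theta e^{\langle z_m,\cdot\rangle}\big)=\int_{\R^d}c(x)\,Q(x;z_1,\dots,z_m)\,e^{\langle z_1+\dots+z_m,x\rangle}\,dx
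\end{equation}
for all $c,\theta\in C_c^\infty(\R^d)$ with $\theta=1$ near $\supp c$. It is symmetric in the $z_i$ and has the following properties.
\begin{enumerate}
\item $Q(0;\cdot)$ is $\SO(d)$-invariant and determines $B$.
\item Every monomial of $Q$ has degree at least $2$ in each $z_i$.
\item $Q(x;z_1,\dots,z_m)=0$ if $z_1,\dots,z_m\in\R^d$ are linearly dependent.
\item $Q$ has degree at most $2m+1$, and at most $2m$ under the second alternative in (G3).
\end{enumerate}
\end{lemma}
\begin{proof}
By (G1), $B$ is bounded with respect to the $C^2$-norms. Thus $P(a_1,\dots,a_m)=B(\cdot\,;a_1,\dots,a_m)$ is a distribution of order at most $2$ on $S$. For an infinitesimal rotation $X$, the invariance of $B$ gives
\[
XP(a_1,\dots,a_m)=\sum_{i=1}^mP(a_1,\dots,Xa_i,\dots,a_m).
\]
Hence all iterated derivatives of this distribution along such vector fields have order at most $2$ as well. These fields span every tangent space. By Sobolev's embedding, $P(a_1,\dots,a_m)$ is a smooth function, bounded by $C\prod_i\|a_i\|_{C^r}$ for some fixed $r$.

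By (G2), its value at the north pole vanishes if some $a_i$ vanishes near this point. This value therefore depends only on the $r$-jets of the $a_i$ at the north pole. Since $\SO(n)$ is transitive on $S$, it follows that $P$ is a multilinear differential operator with smooth coefficients, and that $P$ is determined by its coefficients at the north pole. Its full symbol in the affine chart, with the density of the spherical measure included, is the polynomial $Q$ in \eqref{eq:symbol}. The stabilizer $\SO(d)$ of the north pole acts linearly in this chart, which proves 1.

By (G2), the operator vanishes when one of its arguments is affine. This gives 2.

For 3, note that the exponentials in \eqref{eq:symbol} are ridge functions with directions $z_i$. Replace them by the approximations from Lemma \ref{lem:ridge}. The left hand side then vanishes, by (G2) and a partition of unity applied to $c$. By (G1), it also vanishes for the exponentials. As $c$ is arbitrary, 3 follows.

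For 4, let $z_1,\dots,z_m\in\R^d$ and $\chi\in C^\infty_c(\R^d)$, with $\theta=1$ near $\supp\chi$. The functions
\[
a_j=\lambda^{-2}\theta e^{i\lambda\langle z_j,\cdot\rangle},\qquad c=\lambda^{-2}\chi e^{-i\lambda\langle z_1+\dots+z_m,\cdot\rangle}
\]
converge tamely to $0$ as $\lambda\to\infty$. By (G1) and \eqref{eq:symbol},
\[
\int\chi(x)\,Q(x;i\lambda z_1,\dots,i\lambda z_m)\,dx=o(\lambda^{2m+2}).
\]
As $\chi$ and the $z_j$ are arbitrary, $Q$ has degree at most $2m+1$. Under the second alternative in (G3), we may replace $c$ by $\lambda c$, which lowers the bound by one.
\end{proof}

Let $B_m^0(c;a_1,\dots,a_m)$ be the integral of $c$ with respect to the mixed area measure of $K_{a_1},\dots,K_{a_m}$ and $d-m$ unit balls, extended multilinearly to $C^\infty(S)$. The following facts can be found in \cite[Chapter 5]{Sc14}. Mixed area measures are weakly continuous with respect to the Hausdorff metric. For smooth support functions, their densities are mixed discriminants of the operators $\nabla^2a_i+a_i\,\mathrm{Id}$. Finally, $B_m^0$ is $n$ times a mixed volume, so it is symmetric in all arguments. Thus $B^0_m$ is a non-zero $\SO(n)$-invariant Goodey-Weil form that satisfies both alternatives in (G3).

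\begin{theorem}\label{thm:forms}
Every $\SO(n)$-invariant Goodey-Weil form of degree $m\le d$ is a multiple of $B_m^0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:symbol}.1, it is enough to show that $Q(0;\cdot)$ is always a multiple of the Gram determinant $\det(\langle z_i,z_j\rangle)_{i,j=1}^m$. This is trivial for $m=0$, so let $m\ge1$.

By Lemma \ref{lem:symbol}, $Q(0;\cdot)=q+q'$, where $q$ is homogeneous of degree $(2,\dots,2)$ and $q'$ is homogeneous of total degree $2m+1$. All multihomogeneous components are $\SO(d)$-invariant and vanish on linearly dependent vectors. We first show that $q'=0$.

If $m<d$, then some element of $\SO(d)$ acts as $-1$ on the span of any given $z_1,\dots,z_m\in\R^d$. Since $q'$ has odd degree, it vanishes.

Let $m=d\ge2$. By symmetry it suffices to consider the component of degree $(3,2,\dots,2)$. It vanishes on the real singular matrices, which are Zariski dense in the complex ones. Hence it is divisible by the irreducible polynomial $\det(z_1,\dots,z_d)$. The quotient is quadratic in $z_1$, and multilinear and alternating in $z_2,\dots,z_d$. It thus equals $\det(v(z_1),z_2,\dots,z_d)$ for a unique homogeneous quadratic map $v:\R^d\to\R^d$, which commutes with $\SO(d)$. A rotation by $\pi$ in a plane containing $z$ and $v(z)$ gives $v(z)=v(-z)=-v(z)$. Hence $v=0$.

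Let $m=d=1$. Under the second alternative in (G3), $q'=0$ by Lemma \ref{lem:symbol}.4. Under the first, $P$ is an ordinary differential operator of order at most $3$ that equals its formal transpose, so its third order coefficient vanishes.

It remains to determine $q$. Suppose that $m\ge2$ and fix $z_3,\dots,z_m$. Let $\bar q(z_1;\cdot,\cdot)$ be the symmetric bilinear form associated to $q(z_1,\cdot)$. Differentiating $q(z,z)=0$ and using the symmetry of $q$, we obtain $\bar q(z_1;z_1,z_2)=0$. Therefore
\[
q(z_1,z_2+tz_1)=q(z_1,z_2)+2t\,\bar q(z_1;z_1,z_2)+t^2q(z_1,z_1)=q(z_1,z_2).
\]
So $q$ does not change if a multiple of one argument is added to another. For all $m\ge1$, Gram-Schmidt orthogonalization now shows that $q(z_1,\dots,z_m)$ is the Gram determinant times the value of $q$ on an orthonormal frame. This value is unchanged when a vector of the frame changes its sign. By $\SO(d)$-invariance, it does not depend on the frame.
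\end{proof}

\section{Restriction to convex bodies}\label{sec:restriction}
Let $\mathcal N$ be the space of all tamely continuous, disjointly additive functionals $\mu:\Dom\to\R$ that vanish on $\Kp\cup\{\emptyset\}$. No invariance is assumed. We will show that $\mathcal N=0$.

\subsection{Shears}
We start with a statement about functions of one variable.

\begin{lemma}\label{lem:oneD}
Let $\Phi:C^\infty(\R)\to\R$ be continuous under tame convergence, and assume that
\begin{equation}\label{eq:oneD}
\Phi(g+a+b)-\Phi(g+a)=\Phi(g+b)-\Phi(g)\quad\text{if }\supp a\cap\supp b=\emptyset.
\end{equation}
Suppose that there is $\eta>0$ such that $\Phi(g)=0$ whenever $\sup|g''|\le\eta$. Then $\Phi(g)=0$ whenever $g''$ has compact support.
\end{lemma}
\begin{proof}
Let $g$ vanish near $-\infty$, with $g''$ compactly supported. We have to show that $\Phi(\ell+g)=0$ for all affine functions $\ell$. Note that $\Phi(\ell)=0$.

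\emph{Step 1: decomposition into single bends.} Define $g_N$ by \eqref{eq:osc} with $J=(0,1)$ and $g_N=0$ near $-\infty$. Choose $M$ with $|g_N''|\le M$ for all $N$. Then $g_N$ is a finite sum $\sum_jb_j$, where $b_j$ vanishes near $-\infty$ and $b_j''$ is the part of $g''_N$ supported in $(j/N,(j+1)/N)$. The points $j/N$ that occur lie in a fixed bounded interval.

Let $\ell_j$ be the affine function that agrees with $\sum_{i<j}b_i$ near $[j/N,\infty)$. It is the tangent to $g_N$ at $j/N$, so the $\ell_j$ lie in a bounded set independent of $N$. Apply \eqref{eq:oneD} at $\ell+\ell_j$, with $a=\sum_{i<j}b_i-\ell_j$ and $b=b_j$. Summing over $j$, we obtain
\begin{equation}\label{eq:bends}
\Phi(\ell+g_N)=\sum_j\Phi(\ell+\ell_j+b_j).
\end{equation}

\emph{Step 2: closing up a bend.} Let $\beta_j$ be the affine function that agrees with $b_j$ near $[(j+1)/N,\infty)$. Fix a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ near $[1,\infty)$. For an integer $L\ge1$, set
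\[
r_j(t)=-\beta_j(t)\,\chi\Big(\frac{Nt-j-1}{L}\Big),\qquad w_j=b_j+r_j.
\]
On $[(j+1)/N,(j+1+L)/N]$ we have $|\beta_j'|\le M/N$ and $|\beta_j|\le M(L+1)/N^2$. Hence $|r_j''|\le CM/L$ on $\R$, where $C$ depends only on $\chi$. Fix $L$, independently of $N$, such that $CM/L\le\eta$. The supports of $b_j-\beta_j$ and $r_j$ are disjoint, so \eqref{eq:oneD} gives
\begin{equation}\label{eq:bump}
\Phi(\ell+w_j)-\Phi(\ell+b_j)=\Phi(\ell+\beta_j+r_j)-\Phi(\ell+\beta_j)=0.
\end{equation}
Moreover,
\[
\supp w_j\subset\Big(\frac jN,\frac{j+1+L}{N}\Big),\qquad|w_j|\le \frac{M(L+1)}{N^2},\qquad|w_j''|\le M+\eta.
\]

\emph{Step 3: averaging over $\ell$.} Let $W$ be a ball in the two-dimensional space of affine functions. Choose a compact set $W'$ that contains $W+\ell_j$ for all $j$ and $N$. Let $\varepsilon_N$ be the supremum of $|\Phi(\ell+w)|$ over all $\ell\in W'$ and all $w$ with $|w|\le M(L+1)/N^2$ and $|w''|\le M+\eta$. By tame continuity and the compactness of $W'$, we have $\varepsilon_N\to0$.

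If $I$ is a set of indices in one residue class modulo $L+1$, then the functions $w_j$, $j\in I$, have disjoint supports. By \eqref{eq:oneD},
\[
\Big|\sum_{j\in I}\Phi(\ell+w_j)\Big|=\Big|\Phi\Big(\ell+\sum_{j\in I}w_j\Big)\Big|\le\varepsilon_N\quad\text{for }\ell\in W'.
\]
Splitting each residue class according to the sign of $\Phi(\ell+w_j)$, we find $\sum_j|\Phi(\ell+w_j)|\le2(L+1)\varepsilon_N$ on $W'$. Together with \eqref{eq:bends}, \eqref{eq:bump} and the translation invariance of the Lebesgue measure $d\ell$, this yields
\[
\int_W|\Phi(\ell+g_N)|\,d\ell\le\sum_j\int_{W'}|\Phi(\ell+w_j)|\,d\ell\le2(L+1)\,\varepsilon_N\vol_2(W').
\]
By Fatou's lemma, $\int_W|\Phi(\ell+g)|\,d\ell=0$. The integrand is continuous and $W$ is arbitrary, so the claim follows.
\end{proof}

For $p\in C^\infty(\R^d)$, consider the shear $T_p(x,y)=(x,y+p(x))$ of $\R^n=\R^d\times\R$.

\begin{proposition}\label{prop:shear}
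If $\mu\in\mathcal N$, then $\mu(T_pK)=0$ for all $K\in\Kp$ and $p\in C^\infty(\R^d)$.
\end{proposition}
\begin{proof}
Fix $K\in\Kp$ and $\xi\in\R^d$, and set $\Phi(g)=\mu(T_{g(\langle\xi,\cdot\rangle)}K)$. This functional is continuous under tame convergence, and it satisfies \eqref{eq:oneD} by disjoint additivity.

If $\sup|g''|$ is small, then $g$ is the sum of an affine function and a function that is $C^2$-small on a given bounded interval. The family $\Kp$ is invariant under invertible affine maps, and $C^2$-small perturbations of $K$ belong to $\Kp$. Hence $\Phi(g)=0$ for such $g$. Since $\Phi(g)$ depends only on the restriction of $g$ to a bounded interval, Lemma \ref{lem:oneD} shows that $\Phi=0$.

Thus the claim holds if $p$ is a ridge function. Diffeomorphisms preserve tame convergence and disjoint additivity, so in this case $\mu\circ T_p\in\mathcal N$. As $T_{p+p'}=T_pT_{p'}$, the claim follows by induction for finite sums of ridge functions, and in particular for polynomials. These are dense with respect to $C^2$-convergence on compact sets, which gives the general case.
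\end{proof}

\subsection{Isotopies and critical points}
\begin{lemma}\label{lem:isotopy}
Every $\mu\in\mathcal N$ is constant along smooth isotopies $D_t$ in $\Dom$.
\end{lemma}
\begin{proof}
We show that $\mu(D_t)=\mu(D_0)$ for small $t$. Cover $\partial D_0$ by finitely many open cylinders $U_1,\dots,U_r$, each of the form $O\times(-\delta,\delta)$ in suitable Euclidean coordinates. Here $O\subset\R^d$ is a ball, and we require that $D_0$ agrees near the closed cylinder with the epigraph of a smooth function with values in $(-\delta/2,\delta/2)$. Let $\chi_1,\dots,\chi_r$ be a subordinate partition of unity on $\partial D_0$.

For small $t$, the boundary $\partial D_t$ is the normal graph over $\partial D_0$ of a function $u_t$, and $u_t\to0$ smoothly as $t\to0$. The normal graphs of $(\chi_1+\dots+\chi_i)u_t$, $0\le i\le r$, bound a chain of smooth domains from $D_0$ to $D_t$. Two consecutive domains $D,D'$ differ only in a compact subset of one cylinder $O\times(-\delta,\delta)$. In this cylinder they are the epigraphs of functions $f$ and $f+c$, where $c\in C_c^\infty(O)$ tends to $0$ in $C^2$ as $t\to0$.

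Let $K$ be a ball, independent of $t$, whose vertical chords over $\overline O$ are longer than $2\delta$. Let $K'$ be obtained from $K$ by adding $c$ to the function describing its lower boundary. For small $t$ we have $K'\in\Kp$. Choose $p\in C^\infty(\R^d)$ such that $T_p$ maps the lower boundary of $K$ over $O$ to the graph of $f$. Then $T_pK$ and $T_pK'$ agree with $D$ and $D'$ in the cylinder, and with each other outside a compact subset of it. Proposition \ref{prop:shear} holds in every Euclidean coordinate system, so disjoint additivity gives
\[
\mu(D')-\mu(D)=\mu(T_pK')-\mu(T_pK)=0.\qedhere
\]
\end{proof}

In particular, $\mu$ is invariant under orientation preserving diffeomorphisms of $\R^n$, since these are smoothly isotopic to the identity.

\begin{theorem}\label{thm:N}
$\mathcal N=0$.
\end{theorem}
\begin{proof}
Let $\mu\in\mathcal N$. Consider proper Morse functions $\rho$ on $\R^n$ that are bounded from below and have finitely many critical points, with distinct critical values. Every $D\in\Dom$ is a regular sublevel set of such a function. By Lemma \ref{lem:isotopy}, $t\mapsto\mu(\{\rho\le t\})$ is constant between critical values. We claim that its jump at a critical value depends only on the index $k$ of the critical point.

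Let $q_k(x)=-x_1^2-\dots-x_k^2+x_{k+1}^2+\dots+x_n^2$. As $q_k$ is invariant under coordinate reflections, there is an orientation preserving Morse chart at the critical point. After shrinking, this chart extends to a diffeomorphism of $\R^n$. Using also a dilation and an increasing affine change of the values of $\rho$, we may assume that the critical point is the origin and that $\rho=q_k$ on the unit ball.

Fix a smooth function $\chi$ with compact support in the open unit ball that equals $1$ near the origin. For small $\varepsilon>0$, the functions
\[
\rho_s=\rho+\varepsilon-2\varepsilon\big(\chi+s(1-\chi)\big),\qquad s\in[0,1],
\]
have the same critical points as $\rho$, and $0$ is a regular value of each of them. Hence $\{\rho\le\varepsilon\}=\{\rho_1\le0\}$ is isotopic to $\{\rho_0\le0\}$, and the jump equals
\[
\mu(\{\rho+\varepsilon-2\varepsilon\chi\le0\})-\mu(\{\rho+\varepsilon\le0\}).
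\]
These two domains agree outside $\supp\chi$, and their intersections with the unit ball depend only on $k$ and $\varepsilon$. Given two critical points of index $k$, possibly of different functions, we may use the same $\varepsilon$ for both. By disjoint additivity their jumps agree. We denote the common value by $\gamma_k$.

Since $\mu(\emptyset)=0$, the value of $\mu$ on a regular sublevel set is the sum of the jumps at the critical points that it contains. The unit ball is a sublevel set of $|x|^2$, so $\gamma_0=0$. For $0\le k<n$, we can modify $|x|^2$ near a regular point inside the ball to create a cancelling pair of critical points with indices $k$ and $k+1$ \cite[Lemma 8.2]{Mi}. The modification can be taken uniformly small, so the unit ball remains a sublevel set. Hence $\gamma_0+\gamma_k+\gamma_{k+1}=0$. It follows that all $\gamma_k$ vanish, and thus $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
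By Lemma \ref{lem:disjoint}, a tamely continuous valuation on $\Dom$ that vanishes on $\Kp$ belongs to $\mathcal N$. It thus vanishes by Theorem \ref{thm:N}. The statement for $\PR$ follows from Lemma \ref{lem:dense}.
\end{proof}

\section{Characterization of intrinsic volumes and curvature measures}\label{sec:char}
By Federer's results and Lemma \ref{lem:dense}, the functionals $V_k$ and $C_k$ satisfy the hypotheses of Theorem \ref{thm:smooth}.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\mu:\Dom\to\R$ be a tamely continuous, rigid motion invariant valuation. By Lemma \ref{lem:disjoint}, we are in case (A) of Section \ref{sec:convex}. Corollary \ref{cor:decomp} and Theorem \ref{thm:forms} show that $\mu(K_h)$ is a linear combination of $1=V_0(K_h)$ and the functions $B^0_m(h;h,\dots,h)$, $0\le m\le d$. The latter are multiples of $V_{m+1}(K_h)$. Hence there are $c_0,\dots,c_n$ such that $\mu-\sum_kc_kV_k$ vanishes on $\Kp$. By Theorem \ref{thm:unique}, it vanishes on $\Dom$.

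Now let $\Psi:\Dom\to\M(\R^n)$ be tamely continuous, locally determined and rigid motion equivariant. Comparing $D$ with the empty set shows that $\Psi(D)$ vanishes outside $D$. The restrictions of the measures $\Psi(D)$ to the interiors of the domains $D$ agree on overlaps. They define a translation invariant Radon measure on $\R^n$, which equals $c_n\vol_n$ for some $c_n\in\R$. As $C_n(D)$ is the restriction of $\vol_n$ to $D$, the map $\Psi'=\Psi-c_nC_n$ falls under case (B).

By Corollary \ref{cor:decomp} and Theorem \ref{thm:forms}, the image of $\Psi'(K)$ under the Gauss map of $K\in\Kp$ is a linear combination of the area measures of $K$ of orders $0,\dots,d$, with coefficients independent of $K$. Up to a constant factor, the area measure of order $m$ is the image of $C_m(K)$ under this map \cite[Section 4.2]{Sc14}. Since the Gauss map is a homeomorphism, there are $c_0,\dots,c_d$ such that $\Psi''=\Psi-\sum_{k=0}^nc_kC_k$ vanishes on $\Kp$.

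For every $\phi\in C_c(\R^n)$, the functional $D\mapsto\int\phi\,d\Psi''(D)$ belongs to $\mathcal N$ by Lemma \ref{lem:disjoint}. Theorem \ref{thm:N} gives $\Psi''=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:local}]
By Lemma \ref{lem:dense}, the restriction of the given functional to $\Dom$ is tamely continuous. Theorem \ref{thm:smooth} provides the desired representation on $\Dom$. Both sides of this representation are continuous on $\PR$, so they agree on $\PR$ by Lemma \ref{lem:dense}.
\end{proof}

\end{document}
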